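\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{Im}
\newcommand{\mc}{\mathcal}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\title{A short proof of the effacement criterion for well-closed subschemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18E10, 18A40, 14A22}
\keywords{Grothendieck category, closed subcategory, projective effacement, adjoint functors, noncommutative blowing up}

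\begin{document}

\begin{abstract}
Van den Bergh's noncommutative blowups require a functor that plays the role of tensoring with the ideal of a closed subcategory $Z$ of a Grothendieck category $X$. For locally noetherian $X$, Rogalski characterized the existence of this functor by projective effacements, and described the functor in terms of them. We give a short proof of his theorem from elementary properties of injectives and $\Ext^1$. The proof needs no noetherian hypothesis. As applications, we recover his results on very well-closed subcategories and closed points, and exhibit a closed point which is not well-closed.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the first step in Van den Bergh's construction of noncommutative blowups \cite{VdB}. In that theory a scheme is replaced by a Grothendieck category $X$. A closed subscheme is replaced by a \emph{closed subcategory} $Z$: a full subcategory, closed under subquotients, whose inclusion has a left adjoint $i^*$ and a right adjoint $i^!$. Each $N \in X$ then has a largest subobject in $Z$, namely $i^!(N)$, and a smallest subobject $K(N)$ with $N/K(N) \in Z$.

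The ideal of $Z$ appears through functors. Write $o_X$ for the identity functor, and $o_Z$ for its subfunctor $N \mapsto i^!(N)$. In the abelian category $\mc{L}(X,X)$ of left exact functors $X \to X$, define $G$ by the exact sequence
\begin{equation}
\label{eq:defG}
0 \to o_Z \to o_X \to G \to 0.
\end{equation}
If $X$ consists of the right modules over a ring $A$, and $Z$ of those killed by an ideal $J$, then $G = \Hom_A(J,-)$, with left adjoint $- \otimes_A J$. In general $Z$ is called \emph{well-closed} when $G$ has a left adjoint.

Rogalski \cite{Rog} related this condition to a lifting property. For a collection of objects $T$, a \emph{$T$-projective effacement} of $M$ is an epimorphism $\ul{M} \to M$ which factors through every epimorphism onto $M$ with kernel in $T$. His main theorem \cite[Theorems 1.1 and 5.1]{Rog} is the locally noetherian case of the following.

\begin{theorem} (Theorem~\ref{thm:wc}.)
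\label{thm:main}
Let $Z$ be a closed subcategory of any Grothendieck category $X$, and write $S$ for the injective objects of the category $Z$. The following conditions are equivalent:
\begin{enumerate}
\item $G$ has a left adjoint $F$.
\item For each $M \in X$, the functor $\Ext^1_X(M,-)$ preserves products of objects of $S$.
\item Each $M \in X$ admits an $S$-projective effacement.
\end{enumerate}
In this case the effacements $\ul{M} \to M$ can be chosen with kernels in $S$. For any such choice $F(M) = K(\ul{M})$, and $F$ acts on a morphism by lifting it to the effacements and applying $K$.
\end{theorem}

\noindent Theorem~\ref{thm:wc} also contains the two further equivalent conditions of \cite[Theorem 5.1]{Rog}, which are due to Van den Bergh.

The proof in \cite{Rog} constructs effacements first for noetherian objects. It uses the decomposition of injectives into indecomposables, and the compatibility of $\Ext$ with direct sums, to replace $S$ by a small set. The adjunction comes from parallel theories of projective and injective effacements. The remaining implications rest on a Grothendieck spectral sequence, on Freyd's adjoint functor theorem, and on \cite[Proposition 3.4.7]{VdB}.

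Our proof of Theorem~\ref{thm:main} uses none of these tools. It is one cycle of implications with two short steps at its center. To construct an effacement of $M$, we make no attempt to list the extensions of $M$ by objects of $S$. We choose one extension for each map from a generator to $M$ which fails to lift (Lemma~\ref{lem:exist}). These maps form a small set in any Grothendieck category, which is why the noetherian hypothesis disappears. To construct the adjoint, we compare two left exact functors on injective objects only, where $G$ is simply a quotient (Proposition~\ref{prop:adjoint}). Yoneda's lemma then supplies functoriality and independence of choices.

Several ideas are taken from earlier work. Assembling many extensions into an extension by a product is the method of \cite[Proposition 4.5]{Rog}. Presenting both sides of the adjunction as quotients of one Hom group is the method of \cite[Proposition 3.4(3)]{Rog}, and our Lemma~\ref{lem:kernel} condenses \cite[Lemmas 3.2 and 4.3]{Rog}. For $T = X$, the equivalence between effacements and exactness of products goes back to Grothendieck \cite[p.~137, Remark 1]{Gr}. See also Roos \cite[Theorem 1.3 and Corollary 1.4]{Roos}, and \cite{Ba} for a nonadditive dual version due to Leroux. The relation with $\Ext^1$ for $T=X$ is studied in \cite{AM, AP}. Our Proposition~\ref{prop:products} is a relative form of these results. Using a generator to cut a large family down to a small one is likewise a classical device, familiar from the special adjoint functor theorem. None of the results cited in this paragraph is assumed below.

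The paper is organized as follows. Section~\ref{sec:prelim} recalls the standard facts that we use. Section~\ref{sec:adjoint} builds the adjoint from effacements, and Section~\ref{sec:exist} builds the effacements. Section~\ref{sec:main} proves Theorem~\ref{thm:main} and its analog for very well-closed subcategories. Section~\ref{sec:examples}, which is not needed for these theorems, treats closed points.

\section{Categorical background}
\label{sec:prelim}

Throughout, $X$ is a Grothendieck category, $Z$ is a closed subcategory, and $S$ is the collection of injective objects of $Z$. Hom-sets and index sets are small, and $\Hom$ and $\Ext$ are computed in $X$. Recall that $X$ has products and injective hulls $N \subseteq E(N)$ \cite[Corollary 3.7.10, Theorem 3.10.10]{Po}, and that every object is a quotient of a direct sum of copies of a generator. Products and exact sequences in $Z$ agree with those in $X$. Both $i^!$ and $K$ act on morphisms by restriction, and for any $h: N \to N'$ their definitions give
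\begin{equation}
\label{eq:K}
h(K(N)) = 0 \iff \im h \in Z \iff \im h \subseteq i^!(N').
\end{equation}

\begin{lemma}
\label{lem:inj}
If $I$ is injective in $X$, then $i^!(I) \in S$. If $N \in S$, then $i^!(E(N)) = N$.
\end{lemma}
\begin{proof}
On $Z$, the functor $\Hom(-,i^!(I)) = \Hom(-,I)$ is exact. If $N \in S$, the inclusion $N \subseteq i^!(E(N))$ is both split and essential, so it is an equality.
\end{proof}

An additive functor $H$ from the injectives of $X$ to an abelian category extends to a left exact functor on $X$, its zeroth derived functor. This sends $N$ to $\ker(H(I^0) \to H(I^1))$, where $I^\bullet$ is an injective resolution of $N$. By the comparison theorem for resolutions, this construction is quasi-inverse to restriction (cf.\ \cite[Proposition 3.1.1]{VdB}). Thus \emph{a morphism or isomorphism between left exact functors, given naturally on injectives, extends uniquely to $X$}. Also, cokernels in $\mc{L}(X,X)$ are computed objectwise on injectives. So \eqref{eq:defG} says that $G$ is the left exact functor with
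\[
G(I) = I/i^!(I),
\]
naturally in the injective object $I$.

Given a family $\{N_\alpha\}$ in $X$, put $I_\alpha = E(N_\alpha)$. The long exact sequence for the derived functors of the product gives
\begin{equation}
\label{eq:R1}
\textstyle R^1\prod N_\alpha = \coker\big(\rho: \prod I_\alpha \to \prod (I_\alpha/N_\alpha)\big).
\end{equation}
For $M \in X$, the projections from $\prod N_\alpha$ induce the natural map
\[
\textstyle j_M: \Ext^1(M, \prod N_\alpha) \to \prod \Ext^1(M,N_\alpha).
\]

Finally, if $\xi \in \Ext^1(M,N)$ is the class of $0 \to N \to Q \to M \to 0$, then a morphism $u$ with target $M$ factors through $Q \to M$ exactly when $u^*\xi = 0$. Hence an epimorphism $\pi: \ul{M} \to M$ is a $T$-projective effacement exactly when $\pi^*$ kills $\Ext^1(M,N)$ for all $N \in T$.

\begin{lemma}
\label{lem:lift}
Let $\pi: \ul{M} \to M$ be a $T$-projective effacement, and $q: Q \to M'$ an epimorphism with kernel in $T$. For every $f: M \to M'$, the morphism $f\pi$ factors through $q$.
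\end{lemma}
\begin{proof}
If $\xi$ is the extension class of $q$, then $(f\pi)^*\xi = \pi^*(f^*\xi) = 0$.
\end{proof}

\section{Constructing the adjoint via effacements}
\label{sec:adjoint}

We first adjust the kernel of an effacement.

\begin{lemma}
\label{lem:kernel}
An object $M$ with an $S$-projective effacement has one whose kernel lies in $S$.
\end{lemma}
\begin{proof}
Let the given effacement have kernel $L$ and class $\xi \in \Ext^1(M,L)$. Put $N = i^!(E(L/K(L)))$, which is in $S$ by Lemma~\ref{lem:inj}, and let $e$ be the composite $L \to L/K(L) \subseteq N$. Represent $e_*\xi$ by an extension
\[
0 \to N \to \ul{M} \overset{\pi}{\to} M \to 0.
\]
Let $\eta \in \Ext^1(M,N')$ with $N' \in S$. The given effacement factors through the extension $\eta$, so $\eta = g_*\xi$ for some $g: L \to N'$. Since $g$ kills $K(L)$ and $N'$ is injective in $Z$, we have $g = de$ for some $d: N \to N'$. Thus $\pi^*\eta = d_*\pi^*(e_*\xi) = 0$, and $\pi$ is an $S$-projective effacement.
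\end{proof}

\begin{proposition}
\label{prop:adjoint}
Suppose that for each $M \in X$ we are given an $S$-projective effacement $\pi_M: \ul{M} \to M$ with kernel in $S$. For $f: M \to M'$, use Lemma~\ref{lem:lift} to choose $\ul{f}: \ul{M} \to \ul{M'}$ with $\pi_{M'}\ul{f} = f\pi_M$. Then $K(\ul{f})$ is independent of this choice, and
\[
F(M) = K(\ul{M}), \qquad F(f) = K(\ul{f})
\]
defines a left adjoint of $G$.
\end{proposition}
\begin{proof}
Let $I$ be injective in $X$. A morphism $h: \ul{M} \to I$ carries $\ker \pi_M \in Z$ into $i^!(I)$, so it induces $\ol{h}: M \to I/i^!(I) = G(I)$. We obtain homomorphisms, natural in $I$,
\[
\Hom(K(\ul{M}), I) \longleftarrow \Hom(\ul{M}, I) \longrightarrow \Hom(M, G(I)),
\]
given by restriction and by $h \mapsto \ol{h}$. The first is onto because $I$ is injective. The second is onto by Lemma~\ref{lem:lift}, because $I \to G(I)$ has kernel $i^!(I) \in S$. Both have kernel $\Hom(\ul{M}, i^!(I))$, the first by \eqref{eq:K} and the second by definition. So $h|_{K(\ul{M})} \mapsto \ol{h}$ is a well-defined isomorphism, natural in $I$. It extends uniquely to an isomorphism of left exact functors on $X$,
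\[
\theta_M: \Hom(K(\ul{M}), -) \overset{\cong}{\longrightarrow} \Hom(M, G(-)).
\]

Now let $f: M \to M'$ have lift $\ul{f}$. For $h: \ul{M'} \to I$, the composite $h\ul{f}$ restricts to $h|_{K(\ul{M'})} \circ K(\ul{f})$ and induces $\ol{h} f$. Therefore
\[
\theta_M\big(g \circ K(\ul{f})\big) = \theta_{M'}(g) \circ f
\]
for every $g: K(\ul{M'}) \to N$ with $N$ injective, and hence for arbitrary $N$ by uniqueness of extension. By Yoneda's lemma this identity determines $K(\ul{f})$ from $f$, and forces $F$ to respect identities and composition. The same identity says that $\theta_M$ is natural in $M$, so $\theta$ is an adjunction.
\end{proof}

\noindent The construction of $\theta_M$ used only that $\ker \pi_M \in Z$, so the formula for $F(M)$ holds under this weaker condition. Some condition on the kernel is needed, since every morphism onto $0$ is an effacement.

\section{Existence of effacements in Grothendieck categories}
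\label{sec:exist}

In this section $T$ is an arbitrary collection of objects of $X$.

\begin{lemma}
\label{lem:exist}
Fix $M \in X$. If $j_M$ is surjective for every family of objects of $T$, then $M$ has a $T$-projective effacement.
\end{lemma}
\begin{proof}
Let $O$ be a generator of $X$. Call $u: O \to M$ \emph{obstructed} if $u^*\xi_u \neq 0$ for some $N_u \in T$ and $\xi_u \in \Ext^1(M,N_u)$. Choose one such pair for each obstructed $u$. These $u$ form a subset of $\Hom(O,M)$, so by hypothesis there is an extension
\[
\textstyle \xi: \quad 0 \to \prod_u N_u \to Q \overset{q}{\to} M \to 0
\]
with $j_M(\xi) = (\xi_u)_u$. Since $q^*\xi = 0$, we have $q^*\xi_u = 0$ for every $u$. Thus no obstructed morphism factors through $q$.

Choose an epimorphism $\bigoplus O \to Q$, and let $\pi: \bigoplus O \to M$ be its composite with $q$. Each component of $\pi$ factors through $q$, so it is unobstructed. This means that it factors through every epimorphism onto $M$ with kernel in $T$. By the universal property of the direct sum, the epimorphism $\pi$ does too.
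\end{proof}

\begin{proposition}
\label{prop:products}
The following conditions on $T$ are equivalent:
\begin{enumerate}
\item[(a)] $R^1\prod N_\alpha = 0$ for every family $\{N_\alpha\}$ in $T$.
\item[(b)] $j_M$ is an isomorphism for every $M \in X$ and every family in $T$.
\item[(c)] Each object of $X$ admits a $T$-projective effacement.
\item[(d)] Each member of some set of generators of $X$ admits a $T$-projective effacement.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (a). By \eqref{eq:R1} the sequence
\[
\textstyle 0 \to \prod N_\alpha \to \prod I_\alpha \overset{\rho}{\to} \prod (I_\alpha/N_\alpha) \to 0
\]
is exact, and its middle term is injective. Since products of abelian groups are exact,
\[
\textstyle \Ext^1(M,\prod N_\alpha) \cong \coker\big(\prod \Hom(M,I_\alpha) \to \prod \Hom(M,I_\alpha/N_\alpha)\big) \cong \prod \Ext^1(M,N_\alpha).
\]
This isomorphism is $j_M$, because connecting homomorphisms commute with the projections. So (b) holds.

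Lemma~\ref{lem:exist} gives (b) $\implies$ (c), and (c) $\implies$ (d) is trivial.

Assume (d). Let $M$ be one of the generators, with effacement $\pi$, and let $f: M \to \prod (I_\alpha/N_\alpha)$ be any morphism. By Lemma~\ref{lem:lift}, each coordinate of $f\pi$ lifts to $I_\alpha$. Hence $\im f = \im (f\pi) \subseteq \im \rho$. The images of all such $f$ sum to the whole product, so $\rho$ is an epimorphism and (a) holds.
\end{proof}

\section{Criteria for well-closedness and very well-closedness}
\label{sec:main}

We can now prove the main theorem, with the conditions numbered as in \cite[Theorem 5.1]{Rog}.

\begin{theorem}
\label{thm:wc}
Let $Z$ be a closed subcategory of a Grothendieck category $X$. Write $S$ for the injective objects of $Z$, and define $G$ by \eqref{eq:defG}. The following conditions are equivalent:
\begin{enumerate}
\item $G$ has a left adjoint.
\item $G$ preserves products.
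\item $R^1\prod N_\alpha = 0$ for every family $\{N_\alpha\}$ in $S$.
\item $j_M: \Ext^1(M,\prod N_\alpha) \to \prod \Ext^1(M,N_\alpha)$ is an isomorphism for every $M \in X$ and every family $\{N_\alpha\}$ in $S$.
\item Each object of $X$ admits an $S$-projective effacement.
\end{enumerate}
When they hold, the effacements can be chosen with kernels in $S$. For any such choice the left adjoint is given by $F(M) = K(\ul{M})$ and $F(f) = K(\ul{f})$, where $\ul{f}$ is any lift of $f$.
\end{theorem}
\begin{proof}
Right adjoints preserve products, so $(1) \implies (2)$.

Assume (2), let $N_\alpha \in S$, and put $I_\alpha = E(N_\alpha)$. By Lemma~\ref{lem:inj}, $G(I_\alpha) = I_\alpha/N_\alpha$. By naturality of $o_X \to G$, the map $\rho$ of \eqref{eq:R1} is the composite
\[
\textstyle \prod I_\alpha \to G(\prod I_\alpha) \to \prod G(I_\alpha).
\]
The first arrow is a quotient map because $\prod I_\alpha$ is injective, and the second is an isomorphism by (2). So $\rho$ is an epimorphism, which is (3).

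The implications $(3) \implies (4) \implies (5)$ are Proposition~\ref{prop:products} with $T = S$. Lemma~\ref{lem:kernel} and Proposition~\ref{prop:adjoint} give $(5) \implies (1)$, together with the final assertions.
\end{proof}

\begin{definition}
A closed subcategory $Z$ is \emph{very well-closed} if it is well-closed and products are exact in $Z$.
\end{definition}

Taking $T = Z$ recovers \cite[Theorems 1.2 and 5.3]{Rog}, again with no noetherian hypothesis. The equivalence of the first two conditions below is due to Van den Bergh \cite[Corollary 3.4.11]{VdB}.

\begin{theorem}
\label{thm:vwc}
For a closed subcategory $Z$ of a Grothendieck category $X$, the following conditions are equivalent:
\begin{enumerate}
\item $R^1\prod N_\alpha = 0$ for every family $\{N_\alpha\}$ in $Z$.
\item $Z$ is very well-closed.
\item $j_M$ is an isomorphism for every $M \in X$ and every family in $Z$.
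\item Each object of $X$ admits a $Z$-projective effacement.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (1), (3) and (4) are equivalent by Proposition~\ref{prop:products}. A family of exact sequences $0 \to N_\alpha \to J_\alpha \to C_\alpha \to 0$ in $Z$ gives an exact sequence
\[
\textstyle \prod J_\alpha \to \prod C_\alpha \to R^1\prod N_\alpha \to R^1 \prod J_\alpha.
\]
If (1) holds, the first arrow is always an epimorphism, and $Z$ is well-closed by Theorem~\ref{thm:wc}. This is (2). Conversely, assume (2), and given $N_\alpha \in Z$ take $J_\alpha = i^!(E(N_\alpha)) \in S$. The first arrow is an epimorphism by exactness of products in $Z$, and the last term vanishes by Theorem~\ref{thm:wc}. This gives (1).
\end{proof}

\section{Examples: closed points}
\label{sec:examples}

Suppose now that $X$ is locally noetherian. Let $Z$ be a \emph{closed point}, that is, a closed subcategory consisting of the direct sums of copies of a simple object $P$. Put $D = \End(P)$. Since $Z$ is semisimple, $S = Z$, and so $Z$ is well-closed if and only if it is very well-closed.

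Rogalski showed that $Z$ has these properties when $X$ is linear over a field $k$ and $\dim_k \Ext^1(M,P) < \infty$ for all noetherian $M$ \cite[Theorem 1.3]{Rog}. That result is contained in the following criterion.

\begin{theorem}
The closed point $Z$ is well-closed if and only if $\dim_D \Ext^1(M,P) < \infty$ for every noetherian $M \in X$.
\end{theorem}
\begin{proof}
Let $M$ be noetherian and put $W = \Ext^1(M,P)$. The functors $\Hom(M,-)$ and $\Hom(P,-)$ preserve direct sums. So does $\Ext^1(M,-)$, because direct sums in a locally noetherian Grothendieck category are exact and preserve injectives \cite[Theorem 5.8.7]{Po}. The natural map
\[
\Hom(P,N) \otimes_D W \to \Ext^1(M,N), \qquad g \otimes \xi \mapsto g_*\xi,
\]
is bijective for $N = P$, and hence for all $N \in Z$. Writing $V_\alpha = \Hom(P,N_\alpha)$, it identifies $j_M$ with the canonical map $(\prod V_\alpha) \otimes_D W \to \prod (V_\alpha \otimes_D W)$.

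If $\dim_D W < \infty$, this map is always bijective, so $M$ has a $Z$-projective effacement by Lemma~\ref{lem:exist}. When this holds for all noetherian $M$, condition (d) of Proposition~\ref{prop:products} is satisfied, and $Z$ is well-closed.

If instead $w_1, w_2, \dots \in W$ are linearly independent, take $N_n = P$ for $n \geq 1$. The coordinates of any element in the image of $(\prod_n D) \otimes_D W \to \prod_n W$ span a finite-dimensional space. So $(w_n)$ is not in the image, and Theorem~\ref{thm:wc}(4) fails.
\end{proof}

Rogalski remarks after \cite[Definition 5.2]{Rog} that he knows no closed subcategory of a locally noetherian Grothendieck category which fails to be well-closed. We end with one.

\begin{example}
Let $A = k[x_1,x_2,\dots]$ for a field $k$. Let $X$ consist of the $A$-modules in which each element is killed by all but finitely many $x_n$. This full subcategory is closed under subquotients and direct sums, and is generated by the noetherian modules $A/(x_n : n > m)$ for $m \geq 0$. So $X$ is a locally noetherian Grothendieck category. Put $\mathfrak{m} = (x_1,x_2,\dots)$, and let $Z$ consist of the modules killed by $\mathfrak{m}$. Its inclusion has the adjoints $M \mapsto M/M\mathfrak{m}$ and $M \mapsto \{v \in M : v\mathfrak{m} = 0\}$. Thus $Z$ is a closed point, with $P = k$.

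Suppose that $\pi: \ul{k} \to k$ were a $Z$-projective effacement in $X$, and choose $v$ with $\pi(v) = 1$. For each $n$, the map $\pi$ factors through $k[x_n]/(x_n^2) \to k$, where the other variables act as zero. The image of $v$ in $k[x_n]/(x_n^2)$ has constant term $1$, so $vx_n \neq 0$. This holds for every $n$, which is impossible in an object of $X$. By Theorem~\ref{thm:wc}, $Z$ is not well-closed.
\end{example}

\end{document}
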